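\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ml}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\divv}{div}

\title{Exact large time asymptotics in $L^p$ for the thermoelastic systems of type II and type III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large time asymptotics, including the leading constants, of the $L^p$ norms of the longitudinal displacement $u$ and the temperature difference $\theta$ for the thermoelastic systems of type II and type III in $\R^n$. The results hold for all $n\geqslant1$, all $1\leqslant p\leqslant\infty$ and all admissible coefficients. The data may have any number of vanishing moments, so every nontrivial solution with smooth compactly supported data is covered. For $p=2$ this removes the restrictions on the coefficients from the theorems of Chen and Ikehata, and settles the high-dimensional type II case that they left open. It also corrects their two-dimensional rate: $\|u(t,\cdot)\|_{L^2}$ grows like $t$, not like $t\sqrt{\ln t}$.

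\medskip
\noindent\textbf{AMS Classification (2020)} 74F05, 35B40, 35Q74, 42B20
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background for the Green--Naghdi systems}
In the theories of Green and Naghdi \cite{GN91,GN93}, the displacement $\ml U$ and the temperature difference $\theta$ of a homogeneous isotropic medium satisfy, after a normalization of $\theta$,
\begin{equation}\label{full}
\begin{cases}
\ml U_{tt}-a^2\Delta\ml U-(b^2-a^2)\nabla\divv\ml U+\gamma\nabla\theta=0,\\
\theta_{tt}-\kappa\Delta\theta-\delta\Delta\theta_t+\gamma\divv\ml U_{tt}=0.
\end{cases}
\end{equation}
Here $b>a>0$, $\kappa>0$ and $\gamma\neq0$. The model is of type II if $\delta=0$ and of type III if $\delta>0$. The solenoidal part of $\ml U$ is a free wave. The potential part $u$ solves
\begin{equation}\label{sys}
\begin{cases}
u_{tt}-b^2\Delta u+\gamma\nabla\theta=0,&x\in\R^n,\ t>0,\\
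\theta_{tt}-\kappa\Delta\theta-\delta\Delta\theta_t+\gamma\divv u_{tt}=0,&x\in\R^n,\ t>0,\\
(u,u_t,\theta,\theta_t)(0,x)=(u_0,u_1,\theta_0,\theta_1)(x),&x\in\R^n.
\end{cases}
\end{equation}
In \eqref{sys} the fields $u_0,u_1$ are always curl-free, that is, $\wh u_0(\xi)$ and $\wh u_1(\xi)$ are parallel to $\xi$.

Energy decay for type III was studied in \cite{ZZ,QR}, and $L^p$--$L^q$ estimates for energy terms in \cite{RW,YW}. Chen and Ikehata \cite{CI} treated $u$ and $\theta$ themselves. For data in $L^1\cap L^2$ they identified the $L^2$ profiles, which they called double diffusion waves (type III) and double waves (type II). They also found the critical dimensions, $n=4$ for $u$ and $n=2$ for $\theta$. Theirs is the closest earlier work, and we know of no later improvement of it.

More is known for a single wave. The $L^p$ behavior of diffusion waves was studied by Hoff and Zumbrun \cite{HZ}, Shibata \cite{Sh}, and Kobayashi and Shibata \cite{KS}; see \cite{DEL} for recent estimates of related multipliers. For the strongly damped wave equation, optimal $L^2$ rates are in \cite{I14,IO} and finer $L^2$ expansions in \cite{BV,Mi}. For the free wave equation, Ikehata \cite{I23} found the $L^2$ growth rates, and Kumar and Majdoub \cite{KM} recently obtained the exact constants.

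\subsection{Motivations and difficulties}
Two questions remain after \cite{CI}.
\begin{itemize}
\item The lower bounds in \cite[Theorems 2.1--2.4]{CI} are proved by showing that one wave dominates the other. In the critical dimensions this restricts $b,\kappa,\gamma$. For type II the lower bounds also require $|x|\theta_1\in L^1$, and sharp bounds above the critical dimensions are left open in \cite[Remark 2.9]{CI}.
\begin{center}
\textbf{Question I}: \emph{What is the exact $L^2$ behavior for all coefficients and dimensions?}
\end{center}
\item All estimates in \cite{CI} are in $L^2$, and all lower bounds there assume $\int\theta_1\dd x\neq0$.
\begin{center}
\textbf{Question II}: \emph{What is the exact behavior in every $L^p$, with or without this assumption?}
\end{center}
\end{itemize}
There are two difficulties. First, each wave separately is singular at $\xi=0$, and only their sum has a smooth symbol. Thus the waves must be kept together for $|\xi|\lesssim1/t$ and separated at higher frequencies. Second, at the critical exponents all dyadic frequency blocks have the same size. Summing their norms gives a logarithm, which turns out to be spurious for $p=1$ and $p=\infty$.

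\subsection{Main purposes of this paper}
We answer both questions by treating the two models together. In the variable $y=x/t$ the solution has two fronts, whose width $1/T$ is given by $T=t$ for type II and by $T=\sqrt t$ for type III. Proposition \ref{P-main} gives the exact asymptotics of the $L^p$ norm of such a family as $T\to\infty$.

The tools are classical. We use dyadic estimates for the wave propagator (cf.\ \cite{So}), Friedlander's radiation field \cite{Fr}, and expansions of the data by moments in the spirit of \cite{DZ}. For a single free wave in $L^2$-based spaces, a division into three regimes like the one below appears in \cite{KM}.

\paragraph{Notation} We put $\wh f(\xi)=\int\e^{-ix\cdot\xi}f(x)\dd x$, $P_f=\wh f(0)$ and $\langle s\rangle=(1+|s|^2)^{1/2}$. Vectors carry the Euclidean norm, and $\mathbb S^0=\{\pm1\}$ carries the counting measure. For a finite measure, $\|\cdot\|_{L^1}$ means the total variation. We write $f\lesssim g$ for $f\leqslant Cg$, and $f\sim g$ for $f/g\to1$. Fix an even $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$, and put $\phi_\rho(r)=\chi(r/\rho)-\chi(2r/\rho)$. Then $\chi+\phi_2+\phi_4+\phi_8+\dots=1$. On $\R^n$ these cut-offs are evaluated at $|\xi|$.

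\section{Main results}
Let $\alpha_1=b^2+\kappa+\gamma^2$ and $\alpha_2=\sqrt{\alpha_1^2-4b^2\kappa}$, and set
\[
\nu_1=\sqrt{\frac{\alpha_1+\alpha_2}2},\qquad \nu_2=\sqrt{\frac{\alpha_1-\alpha_2}2},\qquad \ell_j=(-1)^j\frac{b^2-\nu_j^2}{\alpha_2},\qquad c_j=\frac{\delta\ell_j}2.
\]
The polynomial $s^2-\alpha_1s+b^2\kappa$ has the roots $\nu_j^2$ and equals $-b^2\gamma^2$ at $s=b^2$. Hence $\nu_1>b>\nu_2>0$ and $\ell_1,\ell_2>0$.

\paragraph{The data.} Write $F=(f_1,f_2,f_3,f_4)=(u_0,u_1,\theta_0,\theta_1)$, and give these components the weights $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(2,1,1,0)$. For an integer $m\geqslant0$ we write $F\in X_m$ if, for each $l$, we have $\langle x\rangle^{(m-\sigma_l)_+}f_l\in L^1$ and all moments of $f_l$ of degree less than $m-\sigma_l$ vanish. We then define $Q=(Q_1,\dots,Q_4)$ by
\[
Q_l(\xi)=\lim_{\epsilon\to0}\epsilon^{\sigma_l-m}\wh f_l(\epsilon\xi).
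\]
This is a homogeneous polynomial of degree $m-\sigma_l$, and it is zero if $m<\sigma_l$. We say that $F$ has \emph{order $m$} if $Q\neq0$. The setting of \cite{CI} is $m=0$, where $X_0=L^1$ and $Q=(0,0,0,P_{\theta_1})$.

Throughout, $v$ denotes either $u$ or $\theta$, and $1\leqslant p\leqslant\infty$. Our regularity assumption is as follows; we have not tried to minimize the number $n+3$.
\begin{itemize}
\item[(R)] Either $F\in W^{n+3,1}$, or $p=2$ and $F\in L^2$. In the second case we also assume $u_0\in H^1$ if $\delta=0$ and $v=\theta$.
\end{itemize}

\paragraph{The exponents.} Put $\sigma_u=0$, $\sigma_\theta=1$ and
\begin{equation}\label{exps}
k=m+\sigma_v,\qquad \eta=(n-1)\Big(\frac1p-\frac12\Big),\qquad \beta=k+\frac{n-3}2-\frac1p.
\end{equation}
Note that $\eta-\beta=2-k-n+n/p$, and that $\beta=0$ forces $p\in\{1,2,\infty\}$. We call $(\beta,p)=(0,2)$ the \emph{logarithmic case}. In that case we set $\ml D(t)=\widetilde{\ml D}(t)=\sqrt{\ln t}$. In all other cases we set
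\[
\ml D(t)=t^{\eta-\min\{\beta,\beta/2\}},\qquad \widetilde{\ml D}(t)=t^{\eta-\min\{\beta,0\}}.
\]

\paragraph{The profiles.} For $r\in\R\setminus\{0\}$, $\omega\in\Sp$ and $j=1,2$, let
\[
Z_j(r,\omega)=\wh\theta_1-i\nu_jr\wh\theta_0+\frac{i\gamma b^2r}{b^2-\nu_j^2}\,\omega\cdot(\wh u_1-i\nu_jr\wh u_0),
\]
where the data are evaluated at $r\omega$. The amplitudes of the two waves are
\begin{equation}\label{amp}
A_j=\frac{(-1)^j\gamma\,\omega}{2\alpha_2\nu_jr^2}\,Z_j\quad\text{if }v=u,\qquad A_j=\frac{i\ell_j}{2\nu_jr}\,Z_j\quad\text{if }v=\theta.
\end{equation}
Replacing $\wh F$ by $Q$ turns $A_j$ into a function of the form $r^{k-2}h_j(\omega)$, and this defines $h_j$. For $r>0$ let
\begin{equation}\label{prof}
\wh\Phi(t,r\omega)=\sum_{j,\pm}\e^{\mp i\nu_jrt-c_jr^2t}(\pm r)^{k-2}h_j(\pm\omega),\qquad
\wh V(r\omega)=\sum_{j,\pm}\e^{\mp i\nu_jr}(\pm r)^{k-2}h_j(\pm\omega).
\end{equation}
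We shall see that both symbols are smooth at the origin. For $m=0$ the function $\Phi$ is the double diffusion wave of \cite{CI}. Finally, define the radiation field (with the principal branch of the power)
\[
\ml RA(s,\omega)=(2\pi)^{-\frac{n+1}2}\int_\R\e^{irs}(-ir)^{\frac{n-1}2}A(r,\omega)\dd r
\]
and the nonnegative numbers
\[
\ml N_p(A_1,A_2)=\Big\|\big(\nu_j^\eta\|\ml RA_j\|_{L^p(\R\times\Sp)}\big)_{j=1,2}\Big\|_{\ell^p},\qquad H=\Big((2\pi)^{-n}\sum_j\|h_j\|_{L^2(\Sp)}^2\Big)^{1/2}.
\]

\subsection{Results for the system of type III}
\begin{theorem}\label{T-III}
Let $\delta>0$, $n\geqslant1$, $1\leqslant p\leqslant\infty$ and $m\geqslant0$. Let $F\in X_m$ satisfy \textup{(R)}. Then the solution of \eqref{sys} satisfies $\|v(t,\cdot)-\Phi(t,\cdot)\|_{L^p}=o(\ml D(t))$ as $t\to\infty$, and
\[
\lim_{t\to\infty}\frac{\|v(t,\cdot)\|_{L^p}}{\ml D(t)}=
\begin{cases}
\|V\|_{L^p}&\text{if }\beta<0,\text{ or if }\beta=0\text{ and }p\neq2,\\
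H&\text{if }\beta=0\text{ and }p=2,\\
\ml N_p\big(r^{k-2}\e^{-c_1r^2}h_1,\ r^{k-2}\e^{-c_2r^2}h_2\big)&\text{if }\beta>0.
\end{cases}
\]
The limit is finite. It is positive if and only if $Q\neq0$.
\end{theorem}

\begin{remark}
The limit does not depend on $\delta$ if $\beta\leqslant0$. By scaling, it is proportional to $\delta^{-\beta/2}$ if $\beta>0$. A logarithm occurs only in $L^2$, namely for $u$ with $(n,m)=(4,0)$ or $(2,1)$, and for $\theta$ with $(n,m)=(2,0)$.
\end{remark}

\subsection{Results for the system of type II}
\begin{theorem}\label{T-II}
Let $\delta=0$, $n\geqslant1$, $1\leqslant p\leqslant\infty$ and $m\geqslant0$. Let $F\in X_m$ satisfy \textup{(R)}. Then, for the solution of \eqref{sys}, the limit $\widetilde C=\lim_{t\to\infty}\|v(t,\cdot)\|_{L^p}/\widetilde{\ml D}(t)$ exists and is finite.
\begin{itemize}
\item[(i)] If $\beta<0$, then $t^{n+k-2}v(t,t\,\cdot)\to V$ in $L^p$, and $\widetilde C=\|V\|_{L^p}$.
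\item[(ii)] If $\beta>0$, then $\widetilde C=\ml N_p(A_1,A_2)$.
\item[(iii)] If $\beta=0$ and $p=2$, then $\widetilde C=\sqrt2\,H$.
\item[(iv)] If $\beta=0$ and $p\in\{1,\infty\}$, then $\widetilde C\geqslant\|V\|_{L^p}$. For Schwartz data, $\widetilde C$ is given by \eqref{endpoint}.
\end{itemize}
We have $\widetilde C>0$ whenever $Q\neq0$, and in case \textup{(ii)} whenever $F\neq0$. If $p=2$ and $m=0$, the components $f_l$ with $\sigma_v+\sigma_l\geqslant2$ need not belong to $L^1$.
\end{theorem}

The Fourier transform of nonzero compactly supported data is analytic and has a nonzero Taylor coefficient at the origin. Such data therefore have an order, which gives the following classification.

\begin{coro}\label{C-all}
Let $0\neq F\in C_c^\infty$, and let $m$ be its order. For every $1\leqslant p\leqslant\infty$ and $v\in\{u,\theta\}$ there is $C\in(0,\infty)$ such that $\|v(t,\cdot)\|_{L^p}\sim C\ml D(t)$ if $\delta>0$, and $\|v(t,\cdot)\|_{L^p}\sim C\widetilde{\ml D}(t)$ if $\delta=0$.
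\end{coro}

\subsection{Explicit results in the $L^2$ norm}
\begin{coro}\label{C-L2}
Let $F\in L^1\cap L^2$, with $u_0\in H^1$ if $\delta=0$ and $v=\theta$. Put $\varsigma=1$ if $\delta>0$ and $\varsigma=2$ if $\delta=0$. Put also $s_n=(2\pi)^{-n}|\Sp|$ and
\[
J=\frac{(\nu_1+\nu_2)^2\ln(\nu_1+\nu_2)-(\nu_1-\nu_2)^2\ln(\nu_1-\nu_2)}{2\nu_1\nu_2}-\ln(4\nu_1\nu_2)>0.
\]
If $P_{\theta_1}\neq0$, then as $t\to\infty$
\[
\frac{\alpha_2^2\|u(t,\cdot)\|_{L^2}^2}{\gamma^2|P_{\theta_1}|^2}\sim
\begin{cases}
\frac{(\nu_1-\nu_2)^2}{6\nu_1}\,t^3&\text{if }n=1,\\[3pt]
\frac{J}{2\pi}\,t^2&\text{if }n=2,\\[3pt]
\frac{\nu_1-\nu_2}{4\pi\nu_1\nu_2}\,t&\text{if }n=3,\\[3pt]
\frac{\varsigma}{32\pi^2}(\nu_1^{-2}+\nu_2^{-2})\ln t&\text{if }n=4,\\[3pt]
\frac{s_n}4\Gamma(\frac n2-2)\sum_j\nu_j^{-2}(\delta\ell_jt)^{2-\frac n2}&\text{if }n\geqslant5,\ \delta>0,
\end{cases}
\]
and
\[
\frac{\|\theta(t,\cdot)\|_{L^2}^2}{|P_{\theta_1}|^2}\sim
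\begin{cases}
\big(\frac{1-\ell_2^2}{2\nu_1}+\frac{\ell_2^2}{2\nu_2}\big)t&\text{if }n=1,\\[3pt]
\frac{\varsigma}{8\pi}\sum_j\ell_j^2\nu_j^{-2}\ln t&\text{if }n=2,\\[3pt]
\frac{s_n}4\Gamma(\frac n2-1)\sum_j\ell_j^2\nu_j^{-2}(\delta\ell_jt)^{1-\frac n2}&\text{if }n\geqslant3,\ \delta>0.
\end{cases}
\]
In the remaining cases, that is, $\delta=0$ with $n\geqslant5$ for $u$ or $n\geqslant3$ for $\theta$, every $F\neq0$ gives
\[
\lim_{t\to\infty}\|v(t,\cdot)\|_{L^2}^2=(2\pi)^{-n}\sum_j\int_\R\int_{\Sp}|A_j(r,\omega)|^2|r|^{n-1}\dd\omega\dd r\in(0,\infty).
\]
\end{coro}

\begin{remark}
The condition $\alpha_1<3\alpha_2$ imposed in \cite{CI} for $u$ with $n=4$ is thus unnecessary, and so is its counterpart for $\theta$ with $n=2$. The assumptions $|x|\theta_1\in L^1$ for type II and $u_0\in H^1$ for type III are removed as well.
\end{remark}

\begin{remark}\label{R-corr}
For $n=2$, Corollary \ref{C-L2} contradicts the lower bound $\|u(t,\cdot)\|_{L^2}\gtrsim t\sqrt{\ln t}$ in Theorems 2.1 and 2.3 of the arXiv version of \cite{CI}. The absence of the logarithm can also be seen directly. Put
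\begin{equation}\label{g}
g(r)=\Big(\frac{\sin\nu_1r}{\nu_1}-\frac{\sin\nu_2r}{\nu_2}\Big)^2.
\end{equation}
The squared $L^2$ norm of the double wave is a constant times $\int_0^\infty g(rt)r^{-3}\dd r=t^2\int_0^\infty g(s)s^{-3}\dd s$. The last integral converges, since $g$ is bounded and $g(s)=O(s^6)$ at $0$.

The logarithm in \cite[Lemma 3.3]{CI} arises from the mean value formula $\sin\beta_1s-\sin\beta_2s=(\beta_1-\beta_2)s\cos\beta_3s$, in which $\beta_3$ is afterwards treated as a constant. In fact $\beta_3$ depends on $s$, and the formula itself forces $\cos\beta_3s=O(1/s)$. All other $L^2$ rates for $u$ and $\theta$ in \cite{CI} agree with ours.
\end{remark}

\section{Large time behavior for the thermoelastic system of type III}
\subsection{Representation of solutions}\label{S-rep}
In this subsection $\delta\geqslant0$. Take the Fourier transform of \eqref{sys} in $x$ and the Laplace transform in $t$. With $G_1=\lambda\wh u_0+\wh u_1$ and $G_2=(\lambda+\delta|\xi|^2)\wh\theta_0+\wh\theta_1$, the transforms $U,\Theta$ satisfy
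\[
(\lambda^2+b^2|\xi|^2)U+i\gamma\xi\Theta=G_1,\qquad(\lambda^2+\delta|\xi|^2\lambda+\kappa|\xi|^2)\Theta+i\gamma\lambda^2\xi\cdot U=G_2+i\gamma\xi\cdot G_1.
\]
Since $G_1$, and hence $U$, is parallel to $\xi$, we get
\begin{equation}\label{num}
\begin{aligned}
\ml PU&=\big(\lambda^2+\delta|\xi|^2\lambda+(\kappa+\gamma^2)|\xi|^2\big)G_1-i\gamma\xi G_2,\\
\ml P\Theta&=(\lambda^2+b^2|\xi|^2)G_2+i\gamma b^2|\xi|^2\xi\cdot G_1,
\end{aligned}
\end{equation}
where
\[
\ml P(\lambda,\xi,\delta)=(\lambda^2+b^2|\xi|^2)(\lambda^2+\delta|\xi|^2\lambda+\kappa|\xi|^2)+\gamma^2|\xi|^2\lambda^2.
\]
Write the right-hand side in \eqref{num} that belongs to $v$ as $\sum_lN_l(\lambda,\xi,\delta)\wh f_l$, with polynomial matrices $N_l$. Then
\begin{equation}\label{rep}
\wh v(t,\xi)=\sum_lK_l(t,\xi,\delta)\wh f_l(\xi),\qquad K_l=\frac1{2\pi i}\oint\e^{\lambda t}\frac{N_l}{\ml P}\dd\lambda,
\end{equation}
where the contour surrounds all four roots. Locally the contour can be kept fixed, so $K_l$ is smooth in $(t,\xi,\delta)$, also at $\xi=0$ and $\delta=0$.

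\emph{From now on we define $v$ by \eqref{rep} for all data, curl-free or not.} We also define, with $\xi=r\omega$ and $r\in\R\setminus\{0\}$,
\begin{equation}\label{res}
A_j(r,\omega)=\sum_l\frac{N_l}{\partial_\lambda\ml P}(-i\nu_jr,\xi,0)\,\wh f_l(\xi),
\end{equation}
and we obtain $h_j,\Phi,V$ from $A_j$ as before. For curl-free data \eqref{res} agrees with \eqref{amp}, because
\[
\partial_\lambda\ml P(-i\nu_jr,\xi,0)=-2i(-1)^j\alpha_2\nu_jr^3,\qquad(\kappa+\gamma^2-\nu_j^2)(b^2-\nu_j^2)=b^2\gamma^2.
\]
Apart from these identifications, the curl-free condition is used only in the next lemma.

\begin{lemma}\label{L-pos}
Let $u_0,u_1$ be curl-free. If $A_1=A_2=0$, then $F=0$. Moreover, the conditions $Q=0$, $h_1=h_2=0$ and $V=0$ are equivalent.
\end{lemma}
\begin{proof}
For $\xi=r\omega$ we have
\[
Z_j(\pm r,\pm\omega)=\Big(\wh\theta_1+\frac{i\gamma b^2\xi\cdot\wh u_1}{b^2-\nu_j^2}\Big)\mp i\nu_jr\Big(\wh\theta_0+\frac{i\gamma b^2\xi\cdot\wh u_0}{b^2-\nu_j^2}\Big).
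\]
If these four numbers vanish, then both brackets vanish for $j=1,2$. Since $\nu_1\neq\nu_2$, we get $\wh\theta_0=\wh\theta_1=\xi\cdot\wh u_0=\xi\cdot\wh u_1=0$, and so $\wh F(\xi)=0$. The same argument applies to $Q$, because $Q_1,Q_2$ are parallel to $\xi$. Finally, $V=0$ forces $h_1=h_2=0$, since the four functions $\e^{\pm i\nu_jr}$ are linearly independent.
\end{proof}

For real $r\neq0$, the substitution $(\lambda,\xi,\delta)\mapsto(r\lambda,r\xi,\delta/r)$ multiplies $\ml P$ by $r^4$ and $N_l$ by $r^{1+\sigma_v+\sigma_l}$. We use this homogeneity through the rescaling
\begin{equation}\label{resc}
v^{[t]}(y)=t^{n+k-2}v(t,ty),\qquad\|v(t,\cdot)\|_{L^p}=t^{\eta-\beta}\|v^{[t]}\|_{L^p}.
\end{equation}

\begin{lemma}\label{L-core}
Let $F\in X_m$ be a Schwartz function. Then $\wh{v^{[t]}}$, $\wh{\Phi^{[t]}}$ and $\wh V$ are smooth on $\R^n$, and the first two converge to $\wh V$ in $C^\infty_{\rm loc}(\R^n)$ as $t\to\infty$.
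\end{lemma}
\begin{proof}
By homogeneity and Taylor's formula,
\[
\wh{v^{[t]}}(\xi)=\sum_lK_l(1,\xi,\delta/t)\,t^{m-\sigma_l}\wh f_l(\xi/t)\to\sum_lK_l(1,\xi,0)Q_l(\xi)\quad\text{in }C^\infty_{\rm loc}.
\]
The limit is $\wh V$ by the residue theorem. Let $\wh V_j$ be the part of $\wh V$ with index $j$ in \eqref{prof}. For $\delta=0$ we have
\[
\frac1{\ml P}=\frac1{\alpha_2|\xi|^2}\sum_j\frac{(-1)^j}{\lambda^2+\nu_j^2|\xi|^2},\qquad\text{so}\qquad
|\xi|^2\wh V_j=\frac{(-1)^j}{2\pi i\alpha_2}\oint\frac{\e^\lambda\sum_lN_lQ_l}{\lambda^2+\nu_j^2|\xi|^2}\dd\lambda.
\]
Thus $|\xi|^2\wh V_j$ is smooth. The claim for $\Phi$ follows from
\[
\wh{\Phi^{[t]}}=\sum_j\e^{-c_j|\xi|^2/t}\,\wh V_j=\wh V+\sum_j\frac{\e^{-c_j|\xi|^2/t}-1}{|\xi|^2}\,|\xi|^2\wh V_j.\qedhere
\]
\end{proof}

\subsection{Characteristic roots and pointwise estimates in the Fourier space}
The leading terms of the roots are known from \cite[Section 3.2]{CI}. We rederive them in a form that also controls derivatives.

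At $z=0$ the polynomial $(\mu^2+b^2)(\mu^2+z\mu+\kappa)+\gamma^2\mu^2$ has the simple roots $\pm i\nu_j$. Let $\mu_j(z)$ be the analytic root with $\mu_j(0)=-i\nu_j$. Implicit differentiation gives
\[
\mu_j'(0)=-\frac{b^2-\nu_j^2}{2\alpha_1-4\nu_j^2}=-\frac{\ell_j}2.
\]
For small real $r$ of either sign put
\[
\lambda_j(r)=r\mu_j(\delta r)=-i\nu_jr-c_jr^2+r^3q_j(r),
\]
with $q_j$ analytic. The four roots of $\ml P$ at $|\xi|=r$ are then $\lambda_j(\pm r)$. The residue theorem and homogeneity give, for small $r>0$,
\begin{equation}\label{low}
\wh v(t,r\omega)=\sum_{j,\pm}\e^{t\lambda_j(\pm r)}(\pm r)^{k-2}\psi_j^\delta(\pm r,\pm\omega),
\end{equation}
where
\begin{equation}\label{psi}
\psi_j^\delta(r,\omega)=\sum_lE_{jl}(\delta r,\omega)\,r^{\sigma_l-m}\wh f_l(r\omega),\qquad E_{jl}(z,\omega)=\frac{N_l}{\partial_\lambda\ml P}(\mu_j(z),\omega,z).
\end{equation}
If $F\in X_m$ is a Schwartz function, then $r^{\sigma_l-m}\wh f_l(r\omega)$ is a Schwartz function on $\R\times\Sp$ that equals $Q_l(\omega)$ at $r=0$. So $\psi_j^\delta$ is smooth near $r=0$, and $\psi_j^\delta(0,\cdot)=h_j$. For $\delta=0$, formula \eqref{low} holds for all $r>0$, and $A_j=r^{k-2}\psi_j^0$.

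For $\delta>0$ we fix $\varepsilon_0>0$ so small that the above holds for $|r|\leqslant2\varepsilon_0$, and that $|rq_j(r)|\leqslant c_j/2$ there. We put $\chi_0(r)=\chi(r/\varepsilon_0)$.

\begin{lemma}\label{L-high}
Let $\delta>0$. There is $c>0$ such that, for $t\geqslant1$,
\[
\|(1-\chi_0(D))v(t,\cdot)\|_{L^2}\lesssim\e^{-ct}\|F\|_{L^2},\qquad\|(1-\chi_0(D))v(t,\cdot)\|_{L^p}\lesssim\e^{-ct}\|F\|_{W^{n+3,1}}.
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{Khigh}
|\nabla_\xi^dK_l(t,\xi,\delta)|\leqslant C_d\,\e^{-ct}\qquad\text{for }|\xi|\geqslant\varepsilon_0,\ t\geqslant1,\ d\geqslant0.
\end{equation}
Let $r=|\xi|>0$. If $\lambda=i\tau$ with $\tau$ real, then $\operatorname{Im}\ml P=\delta r^2\tau(b^2r^2-\tau^2)$. At $\tau=0$ we have $\ml P=b^2\kappa r^4$, and at $\tau=\pm br$ we have $\ml P=-b^2\gamma^2r^4$. So no root lies on the imaginary axis. The roots have negative real parts for small $r$, and hence for all $r>0$. On a compact range of $r$, a fixed contour in $\{\operatorname{Re}\lambda<0\}$ now gives \eqref{Khigh}.

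For large $r$ put $s=1/r$. The functions
\[
r^{-8}\ml P|_{\lambda=r^2z},\qquad r^{-5}\ml P|_{\lambda=rz},\qquad r^{-4}\ml P|_{\lambda=z}
\]
are polynomials in $(z,s)$. At $s=0$ they equal $z^3(z+\delta)$, $\delta z(z^2+b^2)$ and $b^2(\delta z+\kappa)$. Their nonzero roots are simple and continue analytically in $s$. The second polynomial is $(z^2+b^2)(\delta z+s(z^2+\kappa))+s\gamma^2z^2$, so its roots near $\pm ib$ have the derivative $-\gamma^2/(2\delta)$ at $s=0$. We obtain the four roots
\[
-\delta r^2+O(r),\qquad\pm ibr-\frac{\gamma^2}{2\delta}+O(s),\qquad-\frac\kappa\delta+O(s).
\]
At these roots, $\partial_\lambda\ml P$ equals $r^6$, $r^4$ and $r^4$, respectively, times a nonvanishing analytic function of $s$. By \eqref{num}, $N_l$ divided by the same power of $r$ is a polynomial in $(z,s,\omega)$. Hence the coefficients $N_l/\partial_\lambda\ml P$ are bounded together with all their $\xi$-derivatives. The $d$-th derivatives of $\e^{\lambda t}$ are $O((tr)^d\e^{-ctr^2})$ for the first root and $O(t^d\e^{-ct})$ for the others. This proves \eqref{Khigh} with a smaller $c$.

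The $L^2$ estimate follows from Plancherel's theorem. Let $N$ be the even number in $\{n+2,n+3\}$. By \eqref{Khigh}, each derivative of $(1-\chi_0)\langle\xi\rangle^{-N}K_l$ has $L^1$ norm $O(\e^{-ct})$. Its inverse Fourier transform is therefore $O(\e^{-ct}\langle x\rangle^{-n-1})$. We convolve it with $(1-\Delta)^{N/2}f_l\in L^1$ to get the $L^p$ estimate.
\end{proof}

\subsection{Exact asymptotics for double wave kernels}
In this subsection $k\geqslant0$ is any integer, and $\eta,\beta$ are given by \eqref{exps}. For an amplitude $A$ on $\R\times\Sp$ and $\tau>0$, define
\begin{align*}
\ml W_\tau A(x)&=(2\pi)^{-n}\int_\R\int_{\Sp}\e^{ir(x\cdot\zeta-\tau)}A(r,\zeta)|r|^{n-1}\dd\zeta\dd r,\\
\ml W^0_\tau A(x)&=\tau^{-\frac{n-1}2}\,\ml RA\big(|x|-\tau,\,x/|x|\big).
\end{align*}
The Fourier transform of $\ml W_\tau A$ at $r\omega$, $r>0$, is $\sum_\pm\e^{\mp i\tau r}A(\pm r,\pm\omega)$. The following estimate for one dyadic block is standard in substance.

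\begin{lemma}\label{L-dyad}
There is $M=M(n)$ with the following property. Let $A$ be smooth and supported in $\rho/2\leqslant|r|\leqslant2\rho$, with $\|A(\rho\,\cdot,\cdot)\|_{C^M}\leqslant\Lambda\rho^{k-2}$. Then $\|\ml RA\|_{L^p}\lesssim\Lambda\rho^\beta$. If $\rho\tau\geqslant\nu_2$, then also
\[
\|\ml W_\tau A\|_{L^p}\lesssim\Lambda\tau^\eta\rho^\beta,\qquad\|(\ml W_\tau-\ml W_\tau^0)A\|_{L^p}\lesssim\Lambda\tau^{\eta-1}\rho^{\beta-1}.
\]
\end{lemma}
\begin{proof}
Let $A^\rho=A(\rho\,\cdot,\cdot)$. Then $\ml RA(s,\omega)=\rho^{(n+1)/2}\ml RA^\rho(\rho s,\omega)$ and $\ml W_\tau A(x)=\rho^n\ml W_{\rho\tau}A^\rho(\rho x)$, and $\ml W^0$ scales like $\ml W$. So we may assume $\rho=\Lambda=1$.

Fix $L=2n+3$. Integration by parts gives $|\ml RA(s,\omega)|\lesssim\langle s\rangle^{-L}$. Since $\|\langle|x|-\tau\rangle^{-n-1}\|_{L^p}\lesssim\tau^{(n-1)/p}$, it suffices to prove
\begin{equation}\label{pt}
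|(\ml W_\tau-\ml W^0_\tau)A(x)|\lesssim\tau^{-\frac{n+1}2}\langle|x|-\tau\rangle^{-n-1}.
\end{equation}
If $\nu_2\leqslant\tau\leqslant2$, both terms are $O(\langle x\rangle^{-n-1})$. If $\tau\geqslant2$ and $|x|\leqslant\tau/2$, both are $O(\tau^{-L})$, by integration by parts in $r$.

Now let $|x|\geqslant\tau/2\geqslant1$. We use stationary phase on the sphere \cite[Chapter 1]{So}: for real $\lambda$ with $|\lambda|\geqslant1/2$,
\[
\int_{\Sp}\e^{i\lambda\omega\cdot\zeta}f(\zeta)\dd\zeta=(2\pi)^{\frac{n-1}2}\sum_\pm\e^{\pm i\lambda}(\pm i\lambda)^{-\frac{n-1}2}\big(f(\pm\omega)+\ml E_\pm(\lambda,\omega)f\big).
\]
Here $\ml E_\pm$ is linear in $f$ and satisfies $|\partial_\lambda^d\ml E_\pm f|\lesssim|\lambda|^{-1-d}\|f\|_{C^{M_d}}$; for $n=1$ it vanishes. Apply this with $\lambda=r|x|$, $\omega=x/|x|$ and $f=A(r,\cdot)$.

The main term with the plus sign contributes $|x|^{-(n-1)/2}\ml RA(|x|-\tau,\omega)$. After $L$ integrations by parts in $r$, the term $\ml E_+$ contributes $O(|x|^{-(n+1)/2}\langle|x|-\tau\rangle^{-L})$, and the terms with the minus sign contribute $O((|x|+\tau)^{-L})$. Finally,
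\[
\big||x|^{-\frac{n-1}2}-\tau^{-\frac{n-1}2}\big|\lesssim\tau^{-\frac{n+1}2}\big||x|-\tau\big|,
\]
and \eqref{pt} follows.
\end{proof}

Let now $\psi_1,\psi_2$ be arbitrary Schwartz functions on $\R\times\Sp$. For the rest of this subsection put $A_j=r^{k-2}\psi_j$ and $h_j=\psi_j(0,\cdot)$, and define $V$ and $H$ from these $h_j$. For $T\geqslant1$ set
\[
A_{j,T}(r,\omega)=r^{k-2}\psi_j(r/T,\omega),\qquad\wh w_T(r\omega)=\sum_{j,\pm}\e^{\mp i\nu_jr}A_{j,T}(\pm r,\pm\omega).
\]

\begin{prop}\label{P-main}
Assume that $\wh w_T$ and $\wh V$ are smooth on $\R^n$, and that $\wh w_T\to\wh V$ in $C^\infty_{\rm loc}(\R^n)$ as $T\to\infty$.
\begin{itemize}
\item[(i)] If $\beta<0$, then $w_T\to V$ in $L^p$.
\item[(ii)] If $\beta>0$, then $T^{-\beta}\|w_T\|_{L^p}\to\ml N_p(A_1,A_2)<\infty$.
\item[(iii)] If $\beta=0$ and $p=2$, then $\|w_T\|_{L^2}^2=2H^2\ln T+O(1)$.
\item[(iv)] Let $\beta=0$ and $p\in\{1,\infty\}$. For $p=1$, $V$ is a finite measure; let $V_{\rm ac}$ be its absolutely continuous part. For $p=\infty$, $V$ is bounded and has two one-sided limits at each point $\nu_j\omega$; let $\overline V_j(\omega)$ be their mean. Then
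\begin{equation}\label{endpoint}
\lim_{T\to\infty}\|w_T\|_{L^p}=
\begin{cases}
\|V_{\rm ac}\|_{L^1}+\ml N_1(A_1,A_2)&\text{if }p=1,\\
\max\big\{\|V\|_{L^\infty},\ \max_j\|\overline V_j+\nu_j^\eta\ml RA_j\|_{L^\infty}\big\}&\text{if }p=\infty,
\end{cases}
\end{equation}
where $\ml RA_j$ is a principal value for $p=\infty$. The limit is finite and at least $\|V\|_{L^p}$. It equals $\|V\|_{L^p}$ if $\psi_j=\e^{-c_jr^2}h_j$ with $c_j>0$.
\end{itemize}
\end{prop}
\begin{proof}
The symbols $\wh w_T$ obey a uniform polynomial bound, so $w_T\to V$ in $\ml S'$. We have
\begin{equation}\label{dec}
w_T=\ml F^{-1}(\chi\wh w_T)+\sum_j\sum_{\rho=2,4,8,\dots}\ml W_{\nu_j}(\phi_\rho A_{j,T}),
\end{equation}
and the first term converges in $\ml S$. For every $L$, Lemma \ref{L-dyad} applies to $\phi_\rho A_{j,T}$ with $\Lambda=C_L\langle\rho/T\rangle^{-L}$. For fixed $\rho$ this amplitude converges in $C^M$ as $T\to\infty$.

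For a function $R$ on $\R\times\Sp$, define the layer
\[
\ml L_{j,T}R(y)=\nu_j^{-\frac{n-1}2}\,T^{\frac1p}R\big(T(|y|-\nu_j),\,y/|y|\big).
\]
A change of variables gives
\begin{equation}\label{layer1}
\ml W^0_{\nu_j}\big(T^{k-2}A(\cdot/T,\cdot)\big)=T^\beta\ml L_{j,T}\ml RA.
\end{equation}
If $R_j$ is a Schwartz function, then $\ml L_{j,T}R_j\to0$ in $L^p$ outside any neighborhood of the sphere $|y|=\nu_j$. The two spheres are disjoint, so polar coordinates give
\begin{equation}\label{layer2}
\lim_{T\to\infty}\|\ml L_{1,T}R_1+\ml L_{2,T}R_2\|_{L^p}=\big\|(\nu_j^\eta\|R_j\|_{L^p})_{j=1,2}\big\|_{\ell^p}.
\end{equation}

\medskip\noindent\underline{Case 1: $\beta<0$.} Each term of the series \eqref{dec} converges in $L^p$ as $T\to\infty$, and its norm is $O(\rho^\beta)$ uniformly in $T$. Since $\sum\rho^\beta<\infty$, the family $w_T$ converges in $L^p$. The limit must be $V$.

\medskip\noindent\underline{Case 2: $\beta>0$.} Here $|r|^{(n-1)/2}A_j=O(|r|^{\beta+1/p-1})$ is integrable at $r=0$. By Lemma \ref{L-dyad}, the series $\ml RA_j=\sum_{\rho\in2^{\mathbb Z}}\ml R(\phi_\rho A_j)$ converges absolutely in $L^p$.

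Choose $\vartheta\in[1,2)$ with $\vartheta/T\in2^{\mathbb Z}$, and decompose
\[
w_T=\ml F^{-1}\big(\chi(\cdot/\vartheta)\wh w_T\big)+\sum_j\ \sum_{\rho\in2^{\mathbb Z},\ \rho T\geqslant2}\ml W_{\nu_j}(\phi_{\rho T}A_{j,T}).
\]
The first term is bounded in $L^p$. The term with index $\rho$ has norm $O(T^\beta\rho^\beta\langle\rho\rangle^{-\beta-1})$. For fixed $\rho$, by Lemma \ref{L-dyad} and \eqref{layer1}, it equals $T^\beta\ml L_{j,T}\ml R(\phi_\rho A_j)$ up to an error $O(T^{\beta-1})$ in $L^p$. Let $I\subset2^{\mathbb Z}$ be finite and put $A_j^I=\sum_{\rho\in I}\phi_\rho A_j$. Then \eqref{layer2} yields
\[
\limsup_{T\to\infty}\big|T^{-\beta}\|w_T\|_{L^p}-\ml N_p(A_1^I,A_2^I)\big|\lesssim\sum_{\rho\notin I}\rho^\beta\langle\rho\rangle^{-\beta-1}.
\]
Letting $I$ increase to $2^{\mathbb Z}$ proves (ii).

\medskip\noindent\underline{Case 3: $\beta=0$ and $p=2$.} Now $r^{2(k-2)}r^{n-1}=r^{-1}$. The regions $|\xi|\leqslant1$ and $|\xi|\geqslant T$ contribute $O(1)$ to $\int|\wh w_T|^2\dd\xi$. On $1\leqslant r\leqslant T$ we replace $\psi_j(\pm r/T,\pm\omega)$ by $h_j(\pm\omega)$. This changes the integral by $O(\int_1^T(r/T)\,r^{-1}\dd r)=O(1)$. Hence
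\[
(2\pi)^n\|w_T\|_{L^2}^2=\int_{\Sp}\int_1^T\Big|\sum_{j,\pm}\e^{\mp i\nu_jr}(\pm1)^kh_j(\pm\omega)\Big|^2\,\frac{\mathrm dr}r\dd\omega+O(1).
\]
The numbers $\pm\nu_1,\pm\nu_2$ are distinct, and $\int_1^T\e^{icr}r^{-1}\dd r=O(1)$ for real $c\neq0$. So the cross terms are bounded, and the diagonal terms give (iii).

\medskip\noindent\underline{Case 4: $\beta=0$ and $p\in\{1,\infty\}$.} Now $n$ is odd. Thus, for both signs of $r$,
\[
(-ir)^{\frac{n-1}2}A_j(r,\omega)=(-i)^{\frac{n-1}2}\,r^{\frac1p-1}\,\psi_j(r,\omega).
\]
This identity is what excludes a logarithm. Put $R_j=\ml RA_j$. For $p=1$, $R_j$ is a Schwartz function. For $p=\infty$, $R_j(\cdot,\omega)$ is the convolution of the sign function with a Schwartz function. In that case $R_j$ is bounded and smooth, and it has limits $R_j(+\infty,\omega)=-R_j(-\infty,\omega)$, uniformly in $\omega$.

By \eqref{dec} and \eqref{layer1},
\begin{equation}\label{comp}
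w_T=S_T+\ml L_{1,T}R_1+\ml L_{2,T}R_2,
\end{equation}
where
\[
S_T=\ml F^{-1}(\chi\wh w_T)+\sum_j\sum_{\rho=2,4,8,\dots}(\ml W_{\nu_j}-\ml W^0_{\nu_j})(\phi_\rho A_{j,T})-\sum_j\ml W^0_{\nu_j}(\chi A_{j,T}).
\]
The terms of the series have norm $O(\rho^{-1})$ uniformly in $T$. As in Case 1, its sum converges in $L^p$ as $T\to\infty$. The function $\ml W^0_{\nu_j}(\chi r^{k-2}h_j)$ lies in $L^p$, by the previous paragraph with $\chi h_j$ in place of $\psi_j$. It differs from $\ml W^0_{\nu_j}(\chi A_{j,T})$ by $O(T^{-1}\langle y\rangle^{-n-1})$, because
\[
\chi(r)\,r^{\frac1p-1}\big(\psi_j(r/T,\omega)-h_j(\omega)\big)
\]
is smooth and is $O(T^{-1})$ with all derivatives. Therefore $S_T$ converges in $L^p$ to some $S$.

Let $p=1$. The layers concentrate on shrinking neighborhoods of the two spheres, on which the mass of $S$ tends to zero. So \eqref{comp} and \eqref{layer2} give $\|w_T\|_{L^1}\to\|S\|_{L^1}+\ml N_1(A_1,A_2)$. Passing to the weak limit in \eqref{comp}, we see that $V$ is the sum of $S$ and of surface measures on $|y|=\nu_j$ with densities $\nu_j^{-(n-1)/2}\int R_j\dd s$. Hence $S=V_{\rm ac}$, and
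\[
\|V\|_{L^1}=\|S\|_{L^1}+\sum_j\nu_j^\eta\int_{\Sp}\Big|\int_\R R_j(s,\omega)\dd s\Big|\dd\omega\leqslant\|S\|_{L^1}+\ml N_1(A_1,A_2).
\]
If $\psi_j=\e^{-c_jr^2}h_j$, then $R_j$ is a constant multiple of $h_j(\omega)\e^{-s^2/(4c_j)}$, and equality holds.

Let $p=\infty$. Then $S$ is a uniform limit of functions that are continuous for $y\neq0$, so it is continuous there. By \eqref{comp}, outside any neighborhood of the two spheres $w_T$ converges uniformly to
\[
V(y)=S(y)+\sum_j\nu_j^\eta\operatorname{sgn}(|y|-\nu_j)\,R_j(+\infty,y/|y|).
\]
On the shell $||y|-\nu_j|\leqslant\epsilon$, the function $w_T$ differs from
\[
\overline V_j(\omega)+\nu_j^\eta R_j\big(T(|y|-\nu_j),\omega\big),\qquad\omega=y/|y|,
\]
by an error whose supremum tends to zero as $T\to\infty$ and then $\epsilon\to0$. This gives \eqref{endpoint}. If $\psi_j=\e^{-c_jr^2}h_j$, then $R_j$ is a constant multiple of $h_j(\omega)\int_0^s\e^{-z^2/(4c_j)}\dd z$. So $\overline V_j+\nu_j^\eta R_j$ stays on the segment between the one-sided limits of $V$, and the maximum in \eqref{endpoint} is $\|V\|_{L^\infty}$.
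\end{proof}

\subsection{Proof of Theorem \ref{T-III}}\label{S-III}
\noindent\underline{Step 1: The norm of the profile.} Let $F\in X_m$ be a Schwartz function. Then $\Phi^{[t]}=w_T$ with $T=\sqrt t$ and $\psi_j=\e^{-c_jr^2}h_j$. By Lemma \ref{L-core}, Proposition \ref{P-main} applies. We combine it with \eqref{resc}, using $t^{\eta-\beta}T^\beta=t^{\eta-\beta/2}$ and $2\ln T=\ln t$. It follows that $\|\Phi(t,\cdot)\|_{L^p}/\ml D(t)$ tends to the limit stated in the theorem.

The possible $Q$ form a finite-dimensional space, and each of them arises from Schwartz data (take $\wh F=\chi Q$). The profile is linear in $Q$. So the last conclusion holds for every $F\in X_m$, and
\begin{equation}\label{Phib}
\|\Phi(t,\cdot)\|_{L^p}\lesssim|Q|\,\ml D(t)\qquad\text{for large }t.
\end{equation}

\medskip\noindent\underline{Step 2: The error for Schwartz data.} The part $(1-\chi_0(D))(v-\Phi)$ decays exponentially in $L^p$, by Lemma \ref{L-high} and the Gaussian factors in \eqref{prof}. By Lemma \ref{L-core} and \eqref{resc},
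\[
\|\chi(tD)(v-\Phi)(t,\cdot)\|_{L^p}=o(t^{\eta-\beta})=o(\ml D(t)).
\]
By \eqref{low}, for large $t$ the rest of $v-\Phi$ equals $\sum_j\sum_\rho\ml W_{\nu_jt}(\phi_\rho B_j)$. Here $\rho\in\{2/t,4/t,8/t,\dots\}$ with $\rho\leqslant4\varepsilon_0$, and
\[
B_j=\chi_0(r)\,r^{k-2}\,\e^{-c_jr^2t}\Big[\big(\e^{tr^3q_j(r)}-1\big)\psi_j^\delta(r,\omega)+\psi_j^\delta(r,\omega)-h_j(\omega)\Big].
\]
We have $\psi_j^\delta-h_j=O(r)$ and $|\e^{tr^3q_j}-1|\lesssim|r|\,(tr^2)\,\e^{c_jr^2t/2}$. Hence $|B_j|\lesssim|r|^{k-1}\e^{-cr^2t}$. The same bound holds after applying $r\partial_r$ and derivatives in $\omega$ up to order $M$, since this only produces further powers of $tr^2$.

Fix $\beta'\in(\beta,\beta+1]$ with $\beta'\neq0$. By Lemma \ref{L-dyad}, the $L^p$ norm of the rest is at most a constant times
\[
t^\eta\sum_\rho\rho^{\beta+1}\e^{-c\rho^2t}\lesssim t^\eta\sum_\rho\rho^{\beta'}\e^{-c\rho^2t}\lesssim t^{\eta-\min\{\beta',\beta'/2\}}=o(\ml D(t)).
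\]
This proves the two asymptotic statements of the theorem for all Schwartz $F\in X_m$, curl-free or not.

\medskip\noindent\underline{Step 3: General data.} Let $Y$ be the space of all $F\in X_m$, curl-free or not, that satisfy the relevant alternative in (R). Its norm is the sum of the weighted $L^1$ norms and the norms in (R). Schwartz functions are dense in $Y$. Indeed, one may truncate and mollify, and then restore the finitely many moment conditions by subtracting small multiples of fixed test functions. We claim that
\begin{equation}\label{unif}
\|v(t,\cdot)\|_{L^p}\lesssim\ml D(t)\|F\|_Y\qquad\text{for }t\geqslant t_0,
\end{equation}
with $t_0$ independent of $F$.

Lemma \ref{L-high} controls the high frequencies. The low-frequency part is $\sum_l\ml G_l*f_l$, where $\ml G_l=\ml F^{-1}(\chi_0K_l)$. Put $d=(m-\sigma_l)_+$. Taylor's formula and the vanishing moments give
\begin{equation}\label{taylor}
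\|\ml G_l(t,\cdot)*f_l\|_{L^p}\lesssim\|\nabla^d\ml G_l(t,\cdot)\|_{L^p}\,\big\||x|^df_l\big\|_{L^1}.
\end{equation}
Each column of a $d$-th derivative of $\ml G_l$ is the function \eqref{rep} for one fixed Schwartz element of $X_m$. In that element $f_l$ is a $d$-th derivative of $\ml F^{-1}\chi_0$ times a coordinate vector, and the other components vanish. Steps 1 and 2 therefore give $\|\nabla^d\ml G_l(t,\cdot)\|_{L^p}\lesssim\ml D(t)$, and \eqref{unif} follows.

Since $|Q|\lesssim\|F\|_Y$, estimates \eqref{Phib} and \eqref{unif} show that the linear maps $F\mapsto(v-\Phi)(t,\cdot)/\ml D(t)$ are uniformly bounded from $Y$ to $L^p$ for large $t$. They tend to zero on a dense subspace, and hence on all of $Y$. Together with Step 1 this gives the limit. The criterion for positivity follows from Lemma \ref{L-pos} and the injectivity of the Fourier transform in $r$.\qed

\section{Large time behavior for the thermoelastic system of type II}
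In this section $\delta=0$, and we prove Theorem \ref{T-II}.

\subsection{Exact asymptotics for Schwartz data}
Let $F\in X_m$ be a Schwartz function. By \eqref{low} we have exactly $v^{[t]}=w_T$, with $T=t$ and $\psi_j=\psi_j^0$. Lemma \ref{L-core}, Proposition \ref{P-main} and \eqref{resc} give the existence of $\widetilde C$ and statements (i)--(iv).

\subsection{Upper bound estimates}
Define $Y$ as in Subsection \ref{S-III}. We claim that
\begin{equation}\label{unif2}
\|v(t,\cdot)\|_{L^p}\lesssim\widetilde{\ml D}(t)\|F\|_Y\qquad\text{for }t\geqslant t_0.
\end{equation}
For $\chi(D)v$ this follows from \eqref{taylor}, with $\chi$ in place of $\chi_0$, and from the result for Schwartz data. For the high frequencies, note that $t^\eta\lesssim\widetilde{\ml D}(t)$ and
\[
K_l(t,r\omega,0)=\sum_{j,\pm}\e^{\mp i\nu_jrt}(\pm r)^{\sigma_v+\sigma_l-2}E_{jl}(0,\pm\omega).
\]
Let $N$ again be the even number in $\{n+2,n+3\}$. Lemma \ref{L-dyad}, with $\sigma_v+\sigma_l\leqslant3$ in place of $k$, gives for $t\geqslant1$
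\[
\big\|\ml F^{-1}\big((1-\chi)\langle\xi\rangle^{-N}K_l\big)\big\|_{L^p}\lesssim t^\eta\sum_{\rho=2,4,8,\dots}\rho^{\frac{n+3}2-N}\lesssim t^\eta.
\]
Convolution with $(1-\Delta)^{N/2}f_l$ proves \eqref{unif2} for data in $W^{n+3,1}$.

For $p=2$ we have $\eta=0$, and we may instead use Plancherel's theorem and the bound $|K_l|\lesssim|\xi|^{\sigma_v+\sigma_l-2}$. The exponent is positive only for $v=\theta$ and $f_l=u_0$, where it equals $1$. So (R) suffices. If $\sigma_v+\sigma_l\geqslant2$, the same bound also controls the low frequencies. For $m=0$ such components do not enter $Q$, and we omit their $L^1$ norms from the definition of $Y$.

\subsection{Exact asymptotics for general data}
By \eqref{unif2}, the seminorms $F\mapsto\|v(t,\cdot)\|_{L^p}/\widetilde{\ml D}(t)$ are equicontinuous on $Y$. They converge on a dense subspace, so they converge everywhere to a continuous seminorm $\widetilde C$. The profile $V$ and the functions $h_j$ depend linearly on $Q$, which depends continuously on $F$. Hence (i), (iii) and the inequality in (iv) extend to $Y$.

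Let $\beta>0$. The map $F\mapsto|r|^{(n-1)/2}A_j$ is continuous from $Y$ to $(L^1+L^2)(\R\times\Sp)$. Indeed, for $|r|\leqslant1$ the moment conditions give the integrable bound $C|r|^{\beta+1/p-1}\|F\|_Y$. The range $|r|\geqslant1$, and the components not assumed integrable, are controlled in $L^2$ by (R), since $W^{n+3,1}\subset H^1$. In particular, $\ml RA_j$ is well defined as a Fourier transform in $r$.

Let Schwartz data $F^{(i)}$ tend to $F$ in $Y$. Applying (ii) and \eqref{unif2} to their differences, we see that $\ml RA_j^{(i)}$ is a Cauchy sequence in $L^p$. By the continuity just shown, its limit is $\ml RA_j$. Hence (ii) holds for $F$. The statements on positivity follow from Lemma \ref{L-pos} and the injectivity of $\ml R$.\qed

\section{Final remarks on the different waves}
Table \ref{Tab} lists the rates when $P_{\theta_1}\neq0$. The critical dimension $n_*$, defined by $\beta=0$, is $3+2/p$ for $u$ and $1+2/p$ for $\theta$. Below it the norm is carried by the self-similar profile $V$, and the two models have the same constant. Above it the norm is carried by the fronts, and the dissipation gains the factor $t^{-\beta/2}$.

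\begin{table}[ht]
\centering
\caption{Exact rates when $P_{\theta_1}\neq0$}\label{Tab}
\medskip
\begin{tabular}{cccccc}
\toprule
Norm&$n_*$&$n<n_*$&$n=n_*$&$n>n_*$, type III&$n>n_*$, type II\\
\midrule
$\|u\|_{L^1}$&5&$t^2$&$t^2$&$t^{(n+3)/4}$&$t^{(n-1)/2}$\\
$\|u\|_{L^2}$&4&$t^{2-n/2}$&$\sqrt{\ln t}$&$t^{(4-n)/4}$&$1$\\
$\|u\|_{L^\infty}$&3&$t^{2-n}$&$t^{-1}$&$t^{(5-3n)/4}$&$t^{(1-n)/2}$\\
\midrule
$\|\theta\|_{L^1}$&3&$t$&$t$&$t^{(n+1)/4}$&$t^{(n-1)/2}$\\
$\|\theta\|_{L^2}$&2&$t^{1/2}$&$\sqrt{\ln t}$&$t^{(2-n)/4}$&$1$\\
$\|\theta\|_{L^\infty}$&1&--&$1$&$t^{3(1-n)/4}$&$t^{(1-n)/2}$\\
\bottomrule
\end{tabular}
\end{table}

For $n=3$, $m=0$ and $v=u$, Kirchhoff's formula and Newton's theorem on spherical shells give
\[
V(y)=\frac{\gamma P_{\theta_1}}{4\pi\alpha_2}\,\frac y{|y|^3}\,\mathbf 1_{\{\nu_2<|y|<\nu_1\}}.
\]
Thus the three-dimensional $L^2$ growth found in \cite{CI} comes from a Coulomb field that fills the shell between the two fronts.

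We close with the full system \eqref{full}, whose data need not be curl-free. Its temperature is given by \eqref{rep}, because only $\xi\cdot G_1$ enters the second line of \eqref{num}. So all our limit formulas for $\theta$ hold for \eqref{full}, in every $L^p$.

For the full displacement we record only the case $p=2$, $n\leqslant4$, with data in $L^1\cap L^2$ and $P_{\theta_1}\neq0$. The potential part of $\ml U$ is the Helmholtz projection of \eqref{rep}. The mechanical data alone have $Q=0$ for $m=0$, so their contribution to this part is $o(\ml D(t))$. The solenoidal part vanishes for $n=1$, is $O(\sqrt{\ln t})$ for $n=2$, and is bounded for $n=3,4$ (see \cite{I23,KM}). Hence the formulas of Corollary \ref{C-L2} for $n\leqslant4$ also hold with $\ml U$ in place of $u$.

\appendix
\section{Computation of the constants in the $L^2$ norm}
We derive Corollary \ref{C-L2} from Theorems \ref{T-III} and \ref{T-II} with $m=0$ and $p=2$. Then $\eta=0$, $\beta=k+n/2-2$, and
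\[
|h_j|=\frac{|\gamma P_{\theta_1}|}{2\alpha_2\nu_j}\quad\text{for }u,\qquad|h_j|=\frac{\ell_j|P_{\theta_1}|}{2\nu_j}\quad\text{for }\theta.
\]
The logarithmic cases follow from $H^2=s_n\sum_j|h_j|^2$, where $s_2=1/(2\pi)$ and $s_4=1/(8\pi^2)$.

For $\beta>0$, Plancherel's theorem gives $\|\ml RA\|_{L^2}^2=(2\pi)^{-n}\iint|A|^2|r|^{n-1}\dd\omega\dd r$, which is the type II formula. The type III formulas follow from it and from $\int_\R|r|^{2\beta-1}\e^{-2c_jr^2}\dd r=\Gamma(\beta)(\delta\ell_j)^{-\beta}$.

It remains to treat $\beta<0$. For $\theta$ and $n=1$ we have $V=P_{\theta_1}\sum_j\frac{\ell_j}{2\nu_j}\mathbf 1_{\{|y|<\nu_j\}}$, and $\ell_1+\ell_2=1$ gives the stated value. For $u$ and $n\leqslant3$, with $g$ from \eqref{g}, integration by parts gives
\[
\|V\|_{L^2}^2=\frac{\gamma^2|P_{\theta_1}|^2}{\alpha_2^2}\,s_nJ_n,\qquad J_n=\int_0^\infty g(r)r^{n-5}\dd r=\frac1{(4-n)!}\int_0^\infty g^{(4-n)}(r)\,\frac{\mathrm dr}r>0.
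\]
Write $g(r)=\sum d\,(1-\cos zr)$, where $(d,z)$ runs over the four pairs
\[
\Big(\frac1{2\nu_1^2},2\nu_1\Big),\qquad\Big(\frac1{2\nu_2^2},2\nu_2\Big),\qquad\Big(\frac1{\nu_1\nu_2},\nu_1-\nu_2\Big),\qquad\Big(-\frac1{\nu_1\nu_2},\nu_1+\nu_2\Big).
\]
These satisfy $\sum d\,z^2=0$. The integrals of Dirichlet and Frullani then give
\[
J_1=-\frac\pi{12}\sum d\,z^3=\frac{\pi(\nu_1-\nu_2)^2}{6\nu_1},\qquad J_2=-\frac12\sum d\,z^2\ln z=J,\qquad J_3=\frac\pi2\sum d\,z=\frac{\pi(\nu_1-\nu_2)}{2\nu_1\nu_2}.
\]
Since $s_1=1/\pi$, $s_2=1/(2\pi)$ and $s_3=1/(2\pi^2)$, the corollary follows.\qed

\end{document}
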